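\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\mathcal G}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\con}{\leftrightarrow}
\newcommand{\dint}{d_{\mathrm{int}}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\opleq}{\preccurlyeq}

\title{Short proofs of the consequences of $L^2$ boundedness in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Bernoulli bond percolation on a quasi-transitive graph, and let
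$p_{2\to2}$ be the threshold below which the matrix $T_p$ of connection
probabilities is bounded on $L^2$. Hutchcroft (2020) proved that below
$p_{2\to2}$, i) connection probabilities decay exponentially and ii) clusters
are ballistic, and that if $p_c<p_{2\to2}$ then
iii) $\|T_{p_c}\|_{q\to q}\asymp(q-1)^{-1}$ and $p_{q\to q}-p_c\asymp q-1$ as
$q\downarrow1$, iv) the extrinsic radius exponent is $1$, and v) multiple-arm
probabilities factorize up to constants. We give a simpler proof of all five
statements. It rests on three short inequalities, obtained by counting the
ways to cut a path, by one use of H\"older's inequality, and by revealing
clusters one at a time.
\end{abstract}

\section{Introduction}

Fix a connected, locally finite graph $G=(V,E)$ with graph distance $d$.
\textbf{Bernoulli bond percolation} is the random subgraph $G[p]$, with law
$\bP_p$, that contains each edge independently with probability $p$. Its edges
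are called \textbf{open} and its components \textbf{clusters}. We write $K_v$
for the cluster of $v$ and $\dint$ for the \textbf{intrinsic distance}, that
is, the graph distance in $G[p]$. The radii of $K_v$ about $v$ in the metrics
$d$ and $\dint$ are denoted $\rad(K_v)$ and $\rad_{\mathrm{int}}(K_v)$. The
\textbf{critical probability} $p_c$ is the threshold at which infinite
clusters appear, and $G$ is \textbf{quasi-transitive} if its automorphism
group has finitely many orbits on $V$.

The \textbf{two-point matrix} has entries
$T_p(u,v)=\tau_p(u,v)=\bP_p(u\con v)$. Writing $\|\cdot\|_{q\to q}$ for the
operator norm on $L^q(V)$, we set
\[
p_{q\to q}=\sup\bigl\{p:\|T_p\|_{q\to q}<\infty\bigr\}
\qquad\text{and}\qquad N_p=\|T_p\|_{2\to2}\ge1.
\]
The \textbf{$L^2$ boundedness condition} $p_c<p_{2\to2}$ was introduced by
Hutchcroft \cite{Hyp} as a route to the nonuniqueness conjecture of Benjamini
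and Schramm \cite{BS}. He verified it for nonamenable hyperbolic graphs and for
nonunimodular graphs \cite{Hyp,Nonuni}, and a recent preprint of OpenAI
\cite{OAI} gives a proof for all nonamenable quasi-transitive graphs. The
consequences of the condition were worked out in \cite{L2}. The later papers
that we know of, such as \cite{SSI,SSII,OAI}, quote those consequences, and we
are not aware of a simpler treatment of them.

The following theorem gathers the five results announced in the abstract of
\cite{L2}. Parts (i)--(iv) are Theorems 2.2, 3.3, 4.1 and 3.1 of that paper,
and part (v) consists of its Theorems 5.1 and 5.2 and Corollary 5.6. The
symbols $\asymp,\preceq,\succeq$ denote relations that hold up to positive
multiplicative constants. A vertex $v$ is a \textbf{trifurcation point} if
removing it from $K_v$ leaves exactly three infinite components.

\begin{thm}[Hutchcroft]\label{thm:main}
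Let $G$ be a connected, locally finite graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p<p_{2\to2}$ then $\tau_p(u,v)\le2N_pe^{-d(u,v)/(2N_p)}$ for all
$u,v\in V$.
\item If $G$ is quasi-transitive and $0<p<p_{2\to2}$, there are positive
constants $c_p,C_p,\lambda_p$ such that
\[
\bP_p\Bigl(\sup_{x\in K_u\setminus\{u\}}\frac{\dint(u,x)}{d(u,x)}
\ge\lambda\Bigr)\le C_pe^{-c_p\lambda}
\quad\text{and}\quad
\bP_p\bigl(\dint(u,v)\ge n\mid u\con v\bigr)\le C_pe^{-c_pn}
\]
for all $u,v\in V$, $\lambda\ge1$ and $n\ge\lambda_pd(u,v)$.
\end{enumerate}
Now suppose that $G$ is infinite and quasi-transitive, with $p_c<p_{2\to2}$.
\begin{enumerate}[label=\textup{(\roman*)},start=3]
\item As $q\downarrow1$ we have $\|T_{p_c}\|_{q\to q}\asymp(q-1)^{-1}$ and
$p_{q\to q}-p_c\asymp q-1$. As $q\uparrow\infty$ we have
$\|T_{p_c}\|_{q\to q}\asymp q$ and $p_{q\to q}-p_c\asymp q^{-1}$.
\item $\bP_{p_c}(\rad(K_v)\ge n)\asymp n^{-1}$ for all $v\in V$ and $n\ge1$.
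\item Fix $\ell\ge1$ and $p_0\in(p_c,p_{2\to2})$. There is $R<\infty$ such
that, if $v_1,\dots,v_\ell$ have pairwise distances at least $R$ and $\sD$ is
the event that their clusters are distinct, then
\begin{align}
\bP_p\bigl(\sD,\ |K_{v_i}|=\infty\text{ for all }i\bigr)
 &\asymp(p-p_c)^\ell,\label{eq:inf}\\
\bP_{p_c}\bigl(\sD,\ \rad(K_{v_i})\ge n\text{ for all }i\bigr)\asymp
\bP_{p_c}\bigl(\sD,\ \rad_{\mathrm{int}}(K_{v_i})\ge n\text{ for all }i\bigr)
 &\asymp n^{-\ell},\label{eq:rad}\\
\bP_{p_c}\bigl(\sD,\ |K_{v_i}|\ge n_i\text{ for all }i\bigr)
 &\asymp\textstyle\prod_in_i^{-1/2}\label{eq:vol}
\end{align}
for all $p\in(p_c,p_0]$ and $n,n_1,\dots,n_\ell\ge1$, with constants depending
only on $G,\ell,p_0$. Moreover, there is a vertex that is a trifurcation point
with probability $\asymp(p-p_c)^3$ as $p\downarrow p_c$.
\end{enumerate}
For transitive $G$, the estimate \eqref{eq:vol} remains true if
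$p_c<p_{2\to2}$ is weakened to the \textbf{triangle condition}
$\sup_vT_{p_c}^3(v,v)<\infty$.
\end{thm}

In \cite{L2} the range of $p$ in \eqref{eq:inf} is printed as $(p_c,1]$. The
left side vanishes at $p=1$ when $\ell\ge2$, and the proof there fixes
$p_0<p_{2\to2}$ as we have done. We do not revisit the auxiliary results of
\cite{L2}, or its application of Theorem~\ref{thm:main} to planar maps.

\paragraph{About the proof.}
Each of the next three sections is built on one inequality.
\begin{enumerate}
\item In \cite{L2}, exponential decay is proven twice: in the extrinsic
distance by submultiplicativity and an iteration over scales, and in the
intrinsic distance by Reimer's inequality and a second iteration over annuli.
Section~\ref{sec:decay} obtains both, with better constants, from one
application of the BK inequality.
\item The proof of (iii) in \cite{L2} uses lower bounds on the norms of sphere
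operators, a comparison of $L^q$ norms through volume growth, the Riesz--Thorin
theorem on each intrinsic sphere, and summation by parts.
Section~\ref{sec:norm} replaces all of this by bounding $\|T_p\|_{q\to q}$ on
both sides in terms of the expected cluster size at slightly smaller values
of $p$.
\item The proof of (v) in \cite{L2} reverses the BK inequality by the
edge-by-edge resampling method of \cite{KNarm}, and then needs a second
estimate to pass from disjoint paths to distinct clusters.
Section~\ref{sec:arms} works with distinct clusters from the start and needs no
resampling. It yields (iv) as the case $\ell=1$.
\end{enumerate}

The individual devices are not new. Bounding moments of $\dint$ by cutting a
path is a relative of the tree-graph inequalities \cite{AN} and is familiar in
high-dimensional percolation \cite{CHS,CW}. Row sums of our matrix $T_{p,t}$
with $t\le0$ are studied in \cite{SSII}. Interpolation between $L^1$ and $L^2$
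is already the strategy of \cite{Hyp,L2}, and our H\"older step is an
elementary, positive-kernel case of Stein interpolation \cite{Stein}.
Conditioning on a cluster at the cost of a triangle diagram goes back to
\cite{AN,BA}. From \cite{L2} we take the ideas of applying \eqref{eq:power}
below, of using independent ghost fields to control volumes, and of reaching
the radii by thinning and a union bound. Our contribution is to arrange these
devices so that the intermediate theory is no longer needed.

\paragraph{Background.}
We use the Harris--FKG and BK inequalities \cite[Chapter 2]{Grimmett}, and the
textbook inequality
\begin{equation}\label{eq:power}
\tau_{p^q}(u,v)\le\tau_p(u,v)^q\qquad\text{for }q\ge1,
\end{equation}
which is \cite[Theorem 2.38]{Grimmett} applied in finite subgraphs exhausting
$G$. Parts (iii)--(v) also use the following classical facts, on which
\cite{L2} relies as well. Let $G$ be infinite and quasi-transitive with
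$p_c<1$. Put $\chi(p)=\sup_v\bE_p|K_v|$ and
$\theta(p)=\sup_v\bP_p(|K_v|=\infty)$, and write $\bP_p^H$ for percolation on a
subgraph $H$ of $G$.
\begin{enumerate}[label=(\Alph*)]
\item $\bE_p|K_v|<\infty$ if and only if $p<p_c$. Moreover
$\chi(p)\succeq(p_c-p)^{-1}$ for $p<p_c$ and $\theta(p)\succeq p-p_c$ for
$p>p_c$ \cite{AB,AN,AV}.
\item Under the triangle condition, $\chi(p)\preceq(p_c-p)^{-1}$ for $p<p_c$,
$\theta(p)\preceq p-p_c$ for $p>p_c$, and
\[
\bP_{p_c}(|K_v|\ge n)\asymp n^{-1/2},\qquad
\sup_H\bP^H_{p_c}\bigl(\rad_{\mathrm{int}}(K_v)\ge n\bigr)\preceq n^{-1}
\]
for $v\in V$ and $n\ge1$ \cite{AN,BA,KN,Sap}. For the quasi-transitive setting
see \cite[Section 7]{Nonuni} and \cite[Lemma 2.1]{SSI}.
\item If $G$ is transitive and satisfies the triangle condition, then
$T_{p_c}^3(u,v)\to0$ as $d(u,v)\to\infty$ \cite{Kozma}.
\end{enumerate}
Since $T_{p_c}^3(v,v)\le N_{p_c}^3$, fact (B) applies whenever $p_c<p_{2\to2}$.
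Fact (C) is needed only for the last sentence of the theorem. No result of
\cite{L2} or \cite{OAI} is used.

\section{Exponential decay and ballisticity}\label{sec:decay}

In this section we prove parts (i) and (ii). For $t\in\mathbb R$, define the
matrix
\[
T_{p,t}(u,v)=\bE_p\bigl[e^{t\,\dint(u,v)}\one(u\con v)\bigr].
\]
We write $\opleq$ for entrywise inequality of matrices. The operator norm of a
non-negative matrix is monotone for this order and is at least as large as
every entry.

\begin{prop}\label{prop:cut}
Let $G$ be connected and locally finite. For all $p\in[0,1]$ and $t\ge0$,
\[
T_{p,t}\opleq\sum_{k\ge0}t^kT_p^{k+1}.
\]
\end{prop}

\begin{proof}
Suppose that $u\con v$, and let $\gamma_0,\dots,\gamma_D$ be a shortest open
path from $u$ to $v$. There are $\binom{D+k}{k}\ge D^k/k!$ sequences
$0\le i_1\le\dots\le i_k\le D$. Each gives a different tuple
$(x_1,\dots,x_k)=(\gamma_{i_1},\dots,\gamma_{i_k})$ for which the events
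$\{u\con x_1\},\{x_1\con x_2\},\dots,\{x_k\con v\}$ occur disjointly. By the BK
inequality, the expected number of tuples with this property is at most
$T_p^{k+1}(u,v)$. Hence
\[
\frac1{k!}\bE_p\bigl[\dint(u,v)^k\one(u\con v)\bigr]\le T_p^{k+1}(u,v).
\]
Multiply by $t^k$ and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Let $p<p_{2\to2}$ and $t=t_p:=1/(2N_p)$. Taking norms in
Proposition~\ref{prop:cut} gives
\begin{equation}\label{eq:tilt}
\|T_{p,t}\|_{2\to2}\le\sum_{k\ge0}t^kN_p^{k+1}=2N_p,
\end{equation}
so that, by Markov's inequality,
\begin{equation}\label{eq:tail}
\bP_p\bigl(n\le\dint(u,v)<\infty\bigr)\le e^{-tn}T_{p,t}(u,v)\le2N_pe^{-tn}
\end{equation}
for every real $n\ge0$. The case $n=d(u,v)$ is (i).

For (ii), let $\Delta$ be the maximum degree. By \eqref{eq:tail}, the
probability that some $x\in K_u\setminus\{u\}$ has
$\dint(u,x)\ge\lambda d(u,x)$ is at most
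\[
\min\Bigl\{1,\ 2N_p\sum_{r\ge1}(\Delta e^{-t\lambda})^r\Bigr\}
\le4N_p\Delta e^{-t\lambda}.
\]
The right side is continuous in $\lambda$, so the first claim follows. Since
$\tau_p(u,v)\ge p^{d(u,v)}$, \eqref{eq:tail} also gives
$\bP_p(\dint(u,v)\ge n\mid u\con v)\le2N_pe^{-tn/2}$ whenever
$n\ge2t^{-1}\log(1/p)\,d(u,v)$.
\end{proof}

We record one more consequence for later. Since
$e^{td(x,y)}T_p(x,y)\le T_{p,t}(x,y)$ for $t\ge0$, the triangle inequality for
$d$ and \eqref{eq:tilt} show that, for $p<p_{2\to2}$,
\begin{equation}\label{eq:open}
T_p^3(u,v)\le e^{-t_pd(u,v)}\,T_{p,t_p}^3(u,v)\le8N_p^3e^{-t_pd(u,v)}.
\end{equation}
The final bounds in \eqref{eq:tail} and \eqref{eq:open} increase with $p$, so
they hold uniformly on $[0,p_0]$ for each $p_0<p_{2\to2}$.

\begin{remark}
The argument works in every $L^q$. If $N=\|T_p\|_{q\to q}<\infty$, the matrix
with entries $\bP_p(n\le\dint(u,v)<\infty)$ has $L^q$ operator norm at most
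$2Ne^{-n/(2N)}$. The bound in \cite[Proposition 3.2]{L2} is $3Ne^{-n/(eN)}$.
\end{remark}

\section{Norm exponents}\label{sec:norm}

We deduce part (iii) from the following comparison. It says that for $q$ near
$1$, passing from $L^1$ to $L^q$ has roughly the effect of lowering $p$ by an
amount of order $q-1$.

\begin{prop}\label{prop:sandwich}
Let $G$ be connected and locally finite, let $1<q<2$, and let $p\in[0,1]$. Then
\[
\chi(p^q)^{1/q}\le\|T_p\|_{q\to q}\le2N_p\,\chi\bigl(pe^{-(q-1)/N_p}\bigr),
\]
where for the upper bound we assume that $p<p_{2\to2}$.
\end{prop}

Note that $\|T_p\|_{q\to q}=\|T_p\|_{r\to r}$ when $1/q+1/r=1$, because $T_p$
is symmetric.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) given
Proposition~\ref{prop:sandwich}]
By this symmetry it is enough to treat $q\downarrow1$. Taking $p=p_c$ and using
$\chi(p)\asymp(p_c-p)^{-1}$, we get
\[
(q-1)^{-1/q}\preceq\|T_{p_c}\|_{q\to q}\preceq(q-1)^{-1},
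\]
and the ratio of the two outer terms tends to $1$. Next fix
$p_0\in(p_c,p_{2\to2})$. Since $\chi$ is finite exactly below $p_c$, and
$N_p\le N_{p_0}$ for $p\le p_0$, the proposition also gives
\[
\min\bigl\{p_0,\ p_ce^{(q-1)/N_{p_0}}\bigr\}\le p_{q\to q}\le p_c^{1/q}.
\]
Thus $p_{q\to q}-p_c\asymp q-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sandwich}]
The lower bound holds because, by \eqref{eq:power},
\[
\bE_{p^q}|K_u|\le\sum_v\tau_p(u,v)^q=\|T_p\one_u\|_q^q\le\|T_p\|_{q\to q}^q
\qquad\text{for every }u\in V.
\]

For the upper bound, let $s\ge0$ and \emph{thin} $G[p]$ by keeping each open
edge independently with probability $e^{-s}$. The result has the law of
$G[pe^{-s}]$, and a shortest open path from $u$ to $v$ survives with
probability $e^{-s\,\dint(u,v)}$. Hence $T_{p,-s}\opleq T_{pe^{-s}}$. Now take
\[
r=\frac q{q-1},\qquad a=\frac2r\in(0,1),\qquad t=\frac1{2N_p},\qquad
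s=\frac{at}{1-a}=\frac{q-1}{(2-q)N_p}\ge\frac{q-1}{N_p}.
\]
For $f:V\to[0,\infty)$, H\"older's inequality for the measure
$\bE_p\sum_{v\in K_u}$ gives
\[
T_pf(u)=\bE_p\sum_{v\in K_u}\bigl(e^{-s\,\dint(u,v)}\bigr)^{1-a}
\bigl(e^{t\,\dint(u,v)}f(v)^{r/2}\bigr)^a
\le\chi(pe^{-s})^{1-a}\bigl[T_{p,t}(f^{r/2})(u)\bigr]^a.
\]
Taking $L^r$ norms and applying \eqref{eq:tilt},
\[
\|T_pf\|_r\le\chi(pe^{-s})^{1-a}\|T_{p,t}(f^{r/2})\|_2^a
\le\chi(pe^{-s})^{1-a}(2N_p)^a\|f\|_r.
\]
The claim follows since $\chi$ is increasing and both $\chi$ and $2N_p$ are at
least $1$.
\end{proof}

\section{Multiple arms and the extrinsic radius}\label{sec:arms}

It remains to prove parts (iv) and (v). We use the standard Markov property of
percolation on a graph $H$: if $U$ is the union of the clusters of some given
vertices, then conditionally on $U$ and on the states of the edges touching it,
the other edges form a percolation on $H\setminus U$. Revealing the clusters
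one after another therefore gives
\begin{equation}\label{eq:upper}
\bE_p^H\Bigl[\one(\sD)\prod_iF_i(K_{v_i})\Bigr]
\le\prod_i\sup_{H'\subseteq G}\bE_p^{H'}\bigl[F_i(K_{v_i})\bigr]
\end{equation}
for every subgraph $H$ of $G$ and all non-negative functions $F_i$ of the
clusters, viewed as graphs.

For a bound in the other direction we use \textbf{ghost fields} \cite{AB}.
Given $h_1,\dots,h_\ell>0$, let $\cG_i$ contain each vertex independently with
probability $1-e^{-h_i}$, the sets $\cG_i$ being independent of each other and
of the percolation. Put
\[
m_i=\sup_x\bP_p(x\con\cG_i)=\sup_x\bE_p\bigl[1-e^{-h_i|K_x|}\bigr].
\]
The quantities $m_i$, $T_p$ and $\theta(p)$ always refer to $G$, so they
dominate their analogues in any subgraph.

\begin{prop}\label{prop:sep}
Let $G$ be connected and locally finite, let $H$ be a subgraph of $G$, and let
$v_1,\dots,v_\ell$ be vertices of $H$. Then
\[
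\bP_p^H\bigl(\sD,\ v_i\con\cG_i\text{ for all }i\bigr)
\ge\prod_i\bP_p^H(v_i\con\cG_i)-m_1\cdots m_\ell\sum_{i<j}T_p^3(v_i,v_j).
\]
\end{prop}

\begin{proof}
Write $\bP=\bP_p^H$. Let $\sE_j$ be the event that $v_1,\dots,v_j$ lie in
distinct clusters and $v_i\con\cG_i$ for all $i\le j$. For a fixed set of
vertices $U$, a simple open path from $v_j$ to $\cG_j$ either avoids $U$ or can
be cut at a vertex of $U$. By the BK inequality,
\begin{equation}\label{eq:off}
\bP_p^{H\setminus U}(v_j\con\cG_j)
\ge\bP(v_j\con\cG_j)-m_j\sum_{x\in U}T_p(x,v_j),
\end{equation}
where the left side is read as $0$ if $v_j\in U$. Applying this with
$U=\bigcup_{i<j}K_{v_i}$ and using the Markov property, we obtain
\[
\bP(\sE_j)\ge\bP(\sE_{j-1})\bP(v_j\con\cG_j)
-m_j\sum_{i<j}\sum_x\bP(\sE_{j-1},\,v_i\con x)\,T_p(x,v_j).
\]
On the event $\sE_{j-1}\cap\{v_i\con x\}$, take a simple open path from $v_i$
to $\cG_i$, and follow an open path from $x$ to $v_i$ until it first meets that
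path, at $y$ say. The events $\{v_i\con y\}$, $\{y\con x\}$ and
$\{y\con\cG_i\}$ then have disjoint witnesses in $K_{v_i}$, while the events
$\{v_k\con\cG_k\}$ for $k<j$, $k\ne i$, are witnessed in the other clusters.
Summing over $y$, the BK inequality gives
$\bP(\sE_{j-1},\,v_i\con x)\le m_1\cdots m_{j-1}T_p^2(v_i,x)$. Thus
\[
\bP(\sE_j)\ge\bP(\sE_{j-1})\bP(v_j\con\cG_j)
-m_1\cdots m_j\sum_{i<j}T_p^3(v_i,v_j),
\]
the sum being over $i$. As $\bP(v_j\con\cG_j)\le m_j$, the claim follows by
induction on $j$.
\end{proof}

From now on $G$ is infinite and quasi-transitive, with maximum degree $\Delta$.
Letting every $h_i\downarrow0$ in the proposition gives, by bounded
convergence,
\begin{equation}\label{eq:sepinf}
\bP_p^H\bigl(\sD,\ |K_{v_i}|=\infty\text{ for all }i\bigr)
\ge\prod_i\bP_p^H(|K_{v_i}|=\infty)-\theta(p)^\ell\sum_{i<j}T_p^3(v_i,v_j).
\end{equation}
Each vertex is within a bounded distance of every orbit. By the Harris--FKG
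inequality, there is therefore $\kappa=\kappa(G)>0$ such that
$\bP_p(v\con\cG_i)\ge\kappa m_i$ and $\bP_p(|K_v|=\infty)\ge\kappa\theta(p)$
for all $v\in V$ and $p\ge p_c$.

\begin{proof}[Proof of \eqref{eq:inf}--\eqref{eq:vol} and of
Theorem~\ref{thm:main}(iv)]
All the upper bounds follow from \eqref{eq:upper}, (B), and the inequality
$\rad\le\rad_{\mathrm{int}}$. For the lower bounds, use \eqref{eq:open} to
choose $R$ so that
\begin{equation}\label{eq:R}
\sum_{i<j}T_p^3(v_i,v_j)\le\kappa^\ell/2
\end{equation}
whenever $p\le p_0$ and the $v_i$ have pairwise distances at least $R$.

\medskip\noindent\emph{Infinite clusters.}
By \eqref{eq:sepinf}, \eqref{eq:R} and (A), the probability in \eqref{eq:inf}
is at least $\frac12\kappa^\ell\theta(p)^\ell\succeq(p-p_c)^\ell$.

\medskip\noindent\emph{Radii.}
It is enough to treat the extrinsic radius and, by monotonicity, large $n$. Let
$p=p_ce^{1/n}\le p_0$, and fix $\lambda$ with
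$\Delta e^{-\lambda t_{p_0}}\le1/2$. By \eqref{eq:tail}, the $\bP_p$-probability
that there are $i$ and $x\in K_{v_i}$ with $d(v_i,x)=n$ and
$\dint(v_i,x)\ge\lambda n$ is at most $2\ell N_{p_0}2^{-n}$. Subtract this from
\eqref{eq:inf}. We find that, with probability $\succeq n^{-\ell}$, the clusters
of the $v_i$ in $G[p]$ are distinct and each contains a path of length at most
$\lambda n$ from $v_i$ to a vertex at extrinsic distance $n$ from $v_i$. Now thin
$G[p]$ to $G[p_c]$ by keeping each open edge with probability $e^{-1/n}$. The
clusters stay distinct, and all $\ell$ paths survive with conditional
probability at least $e^{-\lambda\ell}$. This proves \eqref{eq:rad}, and the
case $\ell=1$ is (iv).

\medskip\noindent\emph{Volumes.}
Let $p=p_c$ and $h_i=\delta/n_i$, where $\delta\in(0,1]$ will be chosen shortly.
By (B), and with constants independent of $\delta$, we have
$m_j\ge(1-e^{-1})\bP_{p_c}(|K_{v_j}|\ge1/h_j)\succeq\sqrt{h_j}$ and
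\[
h_j\bE_{p_c}\bigl[|K_{v_j}|\wedge n_j\bigr]\preceq h_j\sqrt{n_j}
=\sqrt{\delta h_j}\preceq\sqrt\delta\,m_j.
\]
Apply \eqref{eq:upper} with $F_j(K)=h_j(|K|\wedge n_j)$ and
$F_i(K)=1-e^{-h_i|K|}$ for $i\ne j$. Since
$F_j(K)\ge(1-e^{-h_j|K|})\one(|K|<n_j)$, this gives
\[
\bP_{p_c}\bigl(\sD,\ v_i\con\cG_i\text{ for all }i,\ |K_{v_j}|<n_j\bigr)
\le C\sqrt\delta\,m_1\cdots m_\ell
\]
for some $C=C(G)$. By Proposition~\ref{prop:sep} and \eqref{eq:R}, the
probability in \eqref{eq:vol} is therefore at least
$(\kappa^\ell/2-C\ell\sqrt\delta)\,m_1\cdots m_\ell$. Fixing a small
$\delta=\delta(G,\ell)$ proves \eqref{eq:vol}. This argument needed only (B) and
the bound \eqref{eq:R} at $p_c$. By (C), it applies to every transitive graph
satisfying the triangle condition.
\end{proof}

We finish with trifurcations, for which the details are left to the reader in
\cite{L2}. The argument is arranged so that the vertex does not depend on $p$.

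\begin{proof}[Proof of the trifurcation estimate]
If $v$ is a trifurcation point, three of its neighbours lie in distinct infinite
clusters of the percolation on $G\setminus\{v\}$. By \eqref{eq:upper} and (B),
this has probability at most $\Delta^3\theta(p)^3\preceq(p-p_c)^3$.

For the lower bound, choose an integer $L$ with
$6N_{p_0}\sum_{r>L}e^{-t_{p_0}r}\le\kappa/2$ and put $b=\kappa p_c^L/2$. By
\eqref{eq:open} there is $R'\ge1$ such that $T_{p_0}^3(x,y)\le b^3/6$ whenever
$d(x,y)\ge R'$. Fix a vertex $o$ and a breadth-first spanning tree rooted at
$o$. The spheres about $o$ have unbounded size, since otherwise (i) would give
$\bE_{p_c}|K_o|<\infty$, contrary to (A). Some sphere therefore contains vertices
$z_1,z_2,z_3$ with pairwise distances at least $R'+2L$. Let $w_i$ be the ancestor
of $z_i$ that is $L$ steps closer to $o$. The $w_i$ have equal depth and pairwise
distances at least $R'$. Hence the smallest subtree $Y$ containing them has
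leaves $w_1,w_2,w_3$ and a unique vertex $v$ of degree three. Let $S$ be the set
of non-leaf vertices of $Y$, and let $H=G\setminus S$.

Let $p\in(p_c,p_0]$. The set $S$ has at most three vertices at each depth, all
closer to $o$ than the $w_i$ are. Thus $\sum_{x\in S}T_p(x,z_i)\le\kappa/2$ by
(i). Applying \eqref{eq:off} in $G$ with $U=S$, and letting the ghost intensity
tend to $0$, gives $\bP_p^H(|K_{z_i}|=\infty)\ge\kappa\theta(p)/2$. The tree path
from $w_i$ to $z_i$ lies in $H$, so $\bP_p^H(|K_{w_i}|=\infty)\ge b\,\theta(p)$ by
the Harris--FKG inequality. By \eqref{eq:sepinf} and (A), the $w_i$ lie in
distinct infinite clusters of the percolation on $H$ with probability at least
$b^3\theta(p)^3/2\succeq(p-p_c)^3$. Independently, with probability at least
$\min\{p_c,1-p_0\}^{\Delta|S|}$, the open edges touching $S$ are exactly the edges
of $Y$. When both events occur, $v$ is a trifurcation point.
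\end{proof}

\end{document}
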